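\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\Ls}{\mathbb{L}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\PN}{\mathcal{P}_N}
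\newcommand{\Dt}{\Delta t}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\oo}{\overline{\omega}}
\newcommand{\re}{\operatorname{Re}}

\title{A short convergence proof for a fully discrete approximation of the stochastic 2D Euler equations with Kraichnan transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Chaudhary, Koley and Prohl states that a semi-implicit spectral scheme for the Euler equations on $\T^2$, with rough Kraichnan noise and initial vorticity in $\Hs^{-1}$, converges along a subsequence to a weak martingale solution. We give a short, self-contained proof, under a weaker condition on the noise cutoff. After a division by the wave vector in the complex plane, coercivity reduces to the convergence of Riemann sums of a single function. The maximum in time of the energy is controlled by the numerical dissipation of the scheme. Compactness is obtained for one Fourier coefficient at a time.
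\end{abstract}

\section{Introduction}

The vorticity of a two-dimensional ideal fluid solves
\[
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp(-\Delta)^{-1}\omega .
\]
Yudovich \cite{Yudovich} proved well-posedness for bounded vorticity. Finite kinetic energy only means $\omega\in\Hs^{-1}$, and at this level approximate solutions may oscillate or concentrate \cite{DiPernaMajda}. Delort \cite{Delort} overcame the difficulty for vorticities of one sign, and Lanthaler and Mishra \cite{LanthalerMishra} proved convergence of a spectral viscosity method for such data.

Transport by a rough random field of the type introduced by Kraichnan \cite{Kraichnan} supplies the missing compactness. The equation is then
\begin{equation}\label{eq:strat}
\mathrm{d}\omega+u\cdot\nabla\omega\dd t+\sum_{k\in\I}\sigma_k\cdot\nabla\omega\circ\mathrm{d}W_k=0,
\qquad u=\nabla^\perp(-\Delta)^{-1}\omega,
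\end{equation}
where the noise has spatial regularity $\alpha\in(0,1)$. Coghi and Maurelli \cite{CoghiMaurelli} discovered that on $\R^2$ the energy balance of \eqref{eq:strat} controls $\omega$ in $\Ls^2([0,T];\Hs^{-\alpha})$, and they deduced existence for finite-energy data. Galeati, Grotto and Maurelli \cite{GGM} treated other negative Sobolev norms of passive scalars through flux functions in Fourier variables; see \cite{BagnaraGaleati} for recent uniqueness results. These works use the rotational symmetry of the plane. On the torus, Rowan \cite{Rowan} obtained regularization of passive scalars from a weighted Poincar\'e inequality on the lattice. Luo and Tang \cite{LuoTang} extended that method to \eqref{eq:strat} with vorticity in $\Ls^2$.

For data in $\Hs^{-1}(\T^2)$, Chaudhary, Koley and Prohl \cite{CKP} introduced a scheme with Fourier cutoff $N$, noise cutoff $K$ and time step $\Dt$. Their main result \cite[Theorem~6.2]{CKP} is its subsequential convergence to a weak martingale solution, provided that $\alpha<1/2$, that $\Dt\,N^2$ stays bounded, and that $K\ge\sqrt2\,\gamma N$ for some $\gamma>1+\sqrt2$. We know of no other proof of this result.

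\subsection{Aim and contributions}

We give a much shorter proof of that theorem (Theorem~\ref{thm:main}) and of the coercivity estimate behind it (Theorem~\ref{thm:coercive}). Both are obtained under the weaker condition $K\ge2N$. Three observations account for the simplification.

The first concerns coercivity. The contribution of a noise mode $m$ to the dissipation at a frequency $p$ is proportional to the cosine of twice the angle between $m$ and $m+p$. This cosine is bounded and depends only on the complex quotient $m/p$. The dissipation is therefore a Riemann sum of one fixed function over a rotated square grid, and dominated convergence applies. This replaces the uniform quadrature lemma, the principal values, the splitting into four regions and the six auxiliary estimates in \cite[Section~4]{CKP}.

The second concerns the maximal energy estimate. We keep the dissipation of the implicit step, which is usually lost in Young's inequality. By the Cauchy--Schwarz inequality it controls the fluctuations caused by the squared Brownian increments; see \eqref{eq:step}. This also settles a step in the proof of \cite[Theorem~5.3]{CKP} that we could not justify; see Remark~\ref{rem:gap}.

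The third concerns compactness. We apply Skorokhod's classical theorem to the Fourier coefficients and include the energy bound as one more real coordinate. That coordinate then converges almost surely, so it is almost surely bounded, and all the strong and weak convergences follow path by path. We do not need the stopped equations, the vector-valued H\"older estimates, the comparison lemmas for the interpolants, or Jakubowski's theorem, which are used in \cite[Section~6]{CKP}.

The overall route, from coercivity through energy bounds to compactness, is that of \cite{CoghiMaurelli,CKP}. From \cite{CKP} we also take the cancellation of the convection term, the diagonalization of the noise quadratic form, the idea of discarding far modes and comparing the rest with an integral, and the use of the equation to interpolate in time. The circle means in Lemma~\ref{lem:lattice} were computed there with the Poisson kernel. We prove everything we use, apart from textbook facts about Sobolev spaces, martingales and weak convergence.

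Sections~\ref{sec:setup} and~\ref{sec:scheme} fix the notation and the scheme. Coercivity is proved in Section~\ref{sec:coercive}, the energy estimate in Section~\ref{sec:energy}, and convergence in Section~\ref{sec:conv}. The appendix contains two known inequalities with their proofs.

\section{Mathematical setup}\label{sec:setup}

Let $\T^2=(\R/2\pi\Z)^2$, $\Z^2_0=\Z^2\setminus\{0\}$ and $0<\alpha<1$. For $m\in\Z_0^2$ put
\[
q(m)=(1+|m|^2)^{-1-\alpha},\qquad e_m=m^\perp/|m|,
\]
\[
\sigma_{m,c}(x)=\sqrt{2q(m)}\,e_m\cos(m\cdot x),\qquad
\sigma_{m,s}(x)=\sqrt{2q(m)}\,e_m\sin(m\cdot x).
\]
These divergence-free fields are indexed by $k\in\I=\Z_0^2\times\{c,s\}$, and $W=(W_k)_{k\in\I}$ is a family of independent real Brownian motions. We write $\int h\cdot\mathrm{d}W=\sum_k\int h_k\dd W_k$ for a process $h$ with values in $\ell^2=\ell^2(\I)$.

\subsection{Functional setting}

The pairing $\langle\cdot,\cdot\rangle$ and the Fourier coefficients refer to normalized Lebesgue measure. We set
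\[
\|f\|_s^2=\sum_{p\in\Z_0^2}|p|^{2s}|\widehat f(p)|^2,
\]
componentwise for vectors and matrices. The space $\Hs^s$ consists of the real mean-zero distributions with $\|f\|_s<\infty$. The inner product of $\Hs^{-1}$ is $(f,g)=\langle f,(-\Delta)^{-1}g\rangle$.

If $u=\nabla^\perp(-\Delta)^{-1}g$, then $\|u\|_s=\|g\|_{s-1}$. Multiplication by a $C^2$ function is bounded on the Sobolev spaces of order $|s|\le2$. Hence, for smooth $\varphi$,
\begin{equation}\label{eq:bilinear}
|\langle f,\nabla^\perp(-\Delta)^{-1}g\cdot\nabla\varphi\rangle|\le C\|\varphi\|_{C^3}\|f\|_{-1/2}\|g\|_{-1/2}.
\end{equation}
Constants $C$ depend only on $\alpha$ and $T$. Constants $C_\varphi$ may also depend on $\varphi$.

\section{The fully discrete spectral scheme}\label{sec:scheme}

Fix $T>0$, cutoffs $N,K\in\N$, and a step $\Dt\in(0,1]$. As in \cite[Section~6]{CKP}, we take $N_T=T/\Dt$ to be an integer, and we put $t_n=n\Dt$. Let $\V_N$ be the space of real trigonometric polynomials with frequencies $0<|p|_\infty\le N$, and let $\PN$ be the orthogonal projection onto it. Set
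\[
\mathcal M_K=\{m\in\Z_0^2:|m|_\infty\le K\},\qquad
\I^K=\mathcal M_K\times\{c,s\},\qquad
c_K=\sum_{m\in\mathcal M_K}q(m).
\]
Then $c_K\uparrow c_\infty<\infty$. Given $\omega_0\in\Hs^{-1}$, the scheme of \cite{CKP} starts from $\omega^0=\PN\omega_0$ and determines $\omega^{n+1}\in\V_N$ by
\begin{equation}\label{eq:scheme}
\omega^{n+1}+\Dt\,\PN[u^{n+1}\cdot\nabla\omega^n]-\Dt\,\frac{c_K}{2}\Delta\omega^{n+1}=\omega^n-\Xi_n,
\end{equation}
where
\[
u^{n+1}=\nabla^\perp(-\Delta)^{-1}\omega^{n+1},\qquad
\Xi_n=\sum_{k\in\I^K}\PN[\sigma_k\cdot\nabla\omega^n]\,\bigl(W_k(t_{n+1})-W_k(t_n)\bigr).
\]
Lemma~\ref{lem:step} shows that each step is uniquely solvable. We write $\E_n$ for conditional expectation given $W|_{[0,t_n]}$.

\section{Coercivity estimate}\label{sec:coercive}

Identify $\R^2$ with $\C$, and define
\[
b(z)=z/\bar z\quad(z\ne0),\qquad b(0)=0,\qquad
\kappa(z)=\re\bigl[\,\overline{b(z)}\,b(1+z)\bigr].
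\]
Then $|\kappa|\le1$. The function $b$ is multiplicative and doubles arguments. Thus, if $m$, $p$ and $m+p$ are nonzero and $\theta$ is the angle between $m$ and $m+p$,
\begin{equation}\label{eq:angle}
\kappa(m/p)=\re\bigl[\,\overline{b(m)}\,b(m+p)\bigr]=\cos2\theta=1-2\sin^2\theta .
\end{equation}

\subsection{A lattice sum}

\begin{lemma}\label{lem:lattice}
For $p\in\Z_0^2$ let $S(p)=\sum_{0<|m|\le\sqrt2|p|}q(m)\,\kappa(m/p)$, where $m$ runs over $\Z^2$. Then
\[
\lim_{|p|\to\infty}|p|^{2\alpha}S(p)=J:=2\pi\int_1^{\sqrt2}\rho^{-1-2\alpha}(1-\rho^{-2})\dd\rho>0 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: symmetrization.} The weight $q$ and the range of summation are invariant under $m\mapsto im$. We may therefore replace $\kappa$ by $\kappa_*(z)=\frac14\sum_{l=0}^3\kappa(i^lz)$. Near the origin $b(1+z)=1+z-\bar z+O(|z|^2)$, so
\[
\kappa(z)=\re\overline{b(z)}+\re\bigl[\,\overline{b(z)}\,(z-\bar z)\bigr]+O(|z|^2).
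\]
The first term changes sign under $z\mapsto iz$, and the second under $z\mapsto-z$. Since $\kappa$ is bounded, it follows that $|\kappa_*(z)|\le C|z|^2$ on all of $\C$.

\smallskip\noindent\textbf{Step 2: passage to an integral.} Put $r=|p|$. The points $m/p$, $m\in\Z^2$, form a square grid of mesh $1/r$. Let $[z]$ be the grid point nearest to $z$, which is unique for almost every $z$. The cells have area $r^{-2}$, so
\[
r^{2\alpha}S(p)=\int_\C\bigl(r^{-2}+|[z]|^2\bigr)^{-1-\alpha}\,\kappa_*([z])\,\mathbf 1_{\{|[z]|\le\sqrt2\}}\dd z,
\]
where $\mathrm{d}z$ is area measure. From $|z-[z]|\le1/r$ we get $|z|^2\le2(r^{-2}+|[z]|^2)$. By Step~1, the integrand is thus bounded in modulus by the integrable function $C|z|^{-2\alpha}\mathbf 1_{\{|z|\le3\}}$. As $\kappa_*$ is continuous outside five points, dominated convergence gives
\[
r^{2\alpha}S(p)\longrightarrow\int_{|z|\le\sqrt2}|z|^{-2-2\alpha}\kappa_*(z)\dd z\qquad\text{as }|p|\to\infty .
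\]

\smallskip\noindent\textbf{Step 3: circle means.} The functions $\kappa_*$ and $\kappa$ have the same mean on each circle $|z|=\rho$. By the geometric series,
\[
\overline{b(z)}\,b(1+z)=\frac{\bar z}{z}\,\frac{1+z}{1+\bar z}=
\begin{cases}
(\bar z/z)(1+z)\sum_{l\ge0}(-\bar z)^l,&\rho<1,\\[1mm]
(1+z^{-1})\sum_{l\ge0}(-\bar z)^{-l},&\rho>1.
\end{cases}
\]
In the first line every monomial has negative angular frequency, so the mean is $0$. In the second line the mean is $1-\rho^{-2}$. The limit in Step~2 therefore equals $J$.
\end{proof}

\subsection{The noise quadratic form}

For $\omega\in\V_N$ let
\[
\D(\omega)=\sum_{k\in\I^K}\|\PN[\sigma_k\cdot\nabla\omega]\|_{-1}^2 .
\]

\begin{theorem}[Coercivity]\label{thm:coercive}
Let $0<\alpha<1$. There are $c_0>0$ and $C_0\ge0$, depending only on $\alpha$, such that for $K\ge2N$ and $\omega\in\V_N$,
\begin{equation}\label{eq:coercive}
\D(\omega)\le c_K\|\omega\|_0^2-c_0\|\omega\|_{-\alpha}^2+C_0\|\omega\|_{-1}^2 .
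\end{equation}
Moreover, $\D(\omega)\le2c_K\|\omega\|_0^2$.
\end{theorem}

\begin{proof}
Removing $\PN$ can only increase $\D$. By the parallelogram law,
\[
\|\sigma_{m,c}\cdot\nabla\omega\|_{-1}^2+\|\sigma_{m,s}\cdot\nabla\omega\|_{-1}^2
=q(m)\sum_\pm\|e^{\pm im\cdot x}\,e_m\cdot\nabla\omega\|_{-1}^2 .
\]
Sum over $m\in\mathcal M_K=-\mathcal M_K$ to obtain
\[
\D(\omega)\le\sum_p|\widehat\omega(p)|^2\sum_{m\in\mathcal M_K\setminus\{-p\}}2q(m)\frac{|e_m\cdot p|^2}{|m+p|^2}.
\]
Since $e_m\cdot p=e_m\cdot(m+p)$, the quotient is $\sin^2\theta$, with $\theta$ as in \eqref{eq:angle}. Adding a nonnegative term for $m=-p$, we find
\begin{equation}\label{eq:symbol}
\D(\omega)\le\sum_p|\widehat\omega(p)|^2\Bigl(c_K-\sum_{m\in\mathcal M_K}q(m)\,\kappa(m/p)\Bigr).
\end{equation}
The last assertion of the theorem follows from $|\kappa|\le1$.

Let $0<|p|_\infty\le N$. Every $m\in\Z_0^2$ with $|m|\le\sqrt2|p|$ belongs to $\mathcal M_K$, because $\sqrt2|p|\le2N\le K$. For all other $m$, the law of sines gives $|\sin\theta|\le|p|/|m|<1/\sqrt2$, so $\kappa(m/p)>0$. The inner sum in \eqref{eq:symbol} is therefore at least $S(p)$, a quantity independent of $N$ and $K$.

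By Lemma~\ref{lem:lattice}, $S(p)\ge\frac J2|p|^{-2\alpha}$ for all but finitely many $p\in\Z_0^2$. Hence $S(p)\ge\frac J2|p|^{-2\alpha}-C_0|p|^{-2}$ for all $p$, with $C_0=C_0(\alpha)$. This proves \eqref{eq:coercive} with $c_0=J/2$.
\end{proof}

\begin{remark}[The cutoff $K=2N$]
If $|m|_\infty>2N$ and $\omega\in\V_N$, then $\PN$ annihilates $\sigma_{m,c}\cdot\nabla\omega$ and $\sigma_{m,s}\cdot\nabla\omega$. So $K=2N$ already retains every noise mode that can contribute to $\Xi_n$.
\end{remark}

\section{Uniform discrete energy estimate}\label{sec:energy}

Let $y^n=\omega^n-\Xi_n$ be the right-hand side of \eqref{eq:scheme}, and put
\[
H_n=\Dt\,c_K\|\omega^n\|_0^2,\qquad
X_n=\|\omega^n\|_{-1}^2+H_n,\qquad
D_{n+1}=\|y^n-\omega^{n+1}\|_{-1}^2,\qquad D_0=X_0 .
\]
Here $X_n$ is the discrete energy and $D_{n+1}$ is the dissipation of the implicit step.

\begin{lemma}[One time step]\label{lem:step}
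The scheme \eqref{eq:scheme} has a unique solution. Each $\omega^n$ is a continuous function of the Brownian increments up to time $t_n$ and has moments of all orders. For every $n\ge0$,
\begin{equation}\label{eq:step}
X_{n+1}+D_{n+1}=\|y^n\|_{-1}^2
\qquad\text{and}\qquad
H_n^2\le4X_nD_n .
\end{equation}
\end{lemma}

\begin{proof}
Given $\omega^n$ and $y^n$, \eqref{eq:scheme} is a square linear system for $\omega^{n+1}$. Test it with $\psi=(-\Delta)^{-1}\omega^{n+1}\in\V_N$. The convection term gives $-\Dt\langle\omega^n,\nabla^\perp\psi\cdot\nabla\psi\rangle=0$, and what remains is
\begin{equation}\label{eq:test}
H_{n+1}=2\,(y^n-\omega^{n+1},\omega^{n+1}).
\end{equation}
In particular $\|\omega^{n+1}\|_{-1}\le\|y^n\|_{-1}$. The system is thus injective, hence invertible, and the claims on continuity and moments follow by induction.

Expanding $\|\omega^{n+1}+(y^n-\omega^{n+1})\|_{-1}^2$ and using \eqref{eq:test} gives the identity in \eqref{eq:step}. The inequality is trivial for $n=0$. For $n\ge1$ it follows from \eqref{eq:test} by the Cauchy--Schwarz inequality.
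\end{proof}

\begin{theorem}[Maximal energy estimate]\label{thm:energy}
Let $0<\alpha<1$ and $K\ge2N$. Then
\[
\En:=\max_{0\le n\le N_T}\|\omega^n\|_{-1}^2+\Dt\sum_{n=0}^{N_T}\|\omega^n\|_{-\alpha}^2
\]
satisfies $\E[\En]\le CX_0\le C(1+2c_\infty\Dt\,N^2)\|\omega_0\|_{-1}^2$.
\end{theorem}

\begin{proof}
\textbf{Step 1: bounds in the mean.} Given $W|_{[0,t_n]}$, the vector $\Xi_n$ is centered Gaussian, with $\E_n\|\Xi_n\|_{-1}^2=\Dt\,\D(\omega^n)$. Let
\[
d_n=\|y^n\|_{-1}^2-\E_n\|y^n\|_{-1}^2
=-2(\omega^n,\Xi_n)+\bigl(\|\Xi_n\|_{-1}^2-\E_n\|\Xi_n\|_{-1}^2\bigr).
\]
Since $\E_n\|y^n\|_{-1}^2=\|\omega^n\|_{-1}^2+\Dt\,\D(\omega^n)$, \eqref{eq:step} and \eqref{eq:coercive} give
\begin{equation}\label{eq:recursion}
X_{n+1}+D_{n+1}+c_0\Dt\|\omega^n\|_{-\alpha}^2\le(1+C_0\Dt)X_n+d_n .
\end{equation}
Taking expectations, we get $\E[X_n]\le e^{C_0T}X_0$ for $n\le N_T$. Now sum \eqref{eq:recursion} over $0\le n\le N_T$, running the scheme one step beyond $T$ for this purpose. This yields
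\[
\E[Y]\le CX_0,\qquad\text{where}\quad Y=\sum_{n=0}^{N_T}\bigl(D_n+\Dt\|\omega^n\|_{-\alpha}^2\bigr).
\]

\smallskip\noindent\textbf{Step 2: the maximum.} The two parts of $d_n$ satisfy
\begin{align*}
\E_n\bigl[(\omega^n,\Xi_n)^2\bigr]&=\Dt\sum_{k\in\I^K}(\sigma_k\cdot\nabla\omega^n,\omega^n)^2\le C\Dt\,X_n\|\omega^n\|_{-\alpha}^2,\\
\E_n\|\Xi_n\|_{-1}^4&\le3\bigl(\Dt\,\D(\omega^n)\bigr)^2\le12H_n^2\le48X_nD_n .
\end{align*}
The first line uses \eqref{eq:noise2}. The second uses the Gaussian fourth moment, the last assertion of Theorem~\ref{thm:coercive}, and \eqref{eq:step}. With $X^*=\max_{n\le N_T}X_n$, we conclude that $\sum_{n<N_T}\E_n[d_n^2]\le CX^*Y$.

By \eqref{eq:recursion},
\[
X^*\le X_0+C_0\Dt\sum_{n<N_T}X_n+\max_{n\le N_T}\Bigl|\sum_{l<n}d_l\Bigr| .
\]
Step~1 and Lemma~\ref{lem:max} now give
\[
\E[X^*]\le CX_0+C\,\E\bigl[(X^*Y)^{1/2}\bigr]\le CX_0+\tfrac12\E[X^*]+C\,\E[Y].
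\]
Since $\E[X^*]<\infty$ and $\En\le X^*+Y$, we obtain $\E[\En]\le CX_0$. Finally, $\|\omega^0\|_0^2\le2N^2\|\omega_0\|_{-1}^2$.
\end{proof}

\begin{remark}[Role of the numerical dissipation]\label{rem:gap}
We have no uniform bound on $\sum_n\|\Xi_n\|_{-1}^2$ or on $\sum_nH_n$ separately. Their cancellation must therefore be preserved when the maximum is taken. In the proof of \cite[Theorem~5.3]{CKP}, passing to the supremum doubles the coefficient of the first sum, while the subsequent absorption uses the original coefficient. Step~2 avoids this by putting the fluctuation of $\|\Xi_n\|_{-1}^2$ into the martingale and bounding its variance by $CX_nD_n$.
\end{remark}

\section{Convergence to a weak martingale solution}\label{sec:conv}

From now on $0<\alpha<1/2$. The It\^o form of \eqref{eq:strat} contains the correction $\frac{c_\infty}{2}\Delta\omega$. We use the notion of solution from \cite[Definition~6.1]{CKP}.

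\begin{definition}[Weak martingale solution]\label{def:sol}
A weak martingale solution with datum $\omega_0\in\Hs^{-1}$ consists of a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\Pp)$ satisfying the usual conditions, independent $(\mathcal F_t)$-Brownian motions $(W_k)_{k\in\I}$, and an adapted process $\omega$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\omega$ has paths in $C([0,T];\Hs^{-5})$, and
\[
\E\Bigl[\sup_{t\le T}\|\omega(t)\|_{-1}^2+\int_0^T\|\omega\|_{-\alpha}^2\dd t\Bigr]<\infty;
\]
\item for all $\varphi\in C^\infty(\T^2)$ and $t\in[0,T]$, almost surely,
\begin{equation}\label{eq:weak}
\langle\omega(t),\varphi\rangle=\langle\omega_0,\varphi\rangle+\int_0^tf^\varphi\dd s+\int_0^tg^\varphi\cdot\mathrm{d}W,
\end{equation}
where, with $u=\nabla^\perp(-\Delta)^{-1}\omega$,
\[
f^\varphi=\langle\omega,u\cdot\nabla\varphi\rangle+\frac{c_\infty}{2}\langle\omega,\Delta\varphi\rangle,
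\qquad g^\varphi_k=\langle\omega,\sigma_k\cdot\nabla\varphi\rangle .
\]
\end{enumerate}
\end{definition}

Given parameters $(N_j,K_j,\Dt_j)$, we mark the objects of the corresponding scheme with the index $j$. For $t\in[t_n,t_{n+1})$ we set $\uo_j(t)=\omega_j^n$ and $\oo_j(t)=\omega_j^{n+1}$. At $t=T$ both equal the last iterate. The associated velocities are $\underline u_j$ and $\overline u_j$.

\begin{theorem}[Convergence of the scheme]\label{thm:main}
Let $0<\alpha<1/2$ and $\omega_0\in\Hs^{-1}$. Suppose that
\[
N_j\to\infty,\qquad\Dt_j\to0,\qquad K_j\ge2N_j,\qquad\sup_j\Dt_jN_j^2<\infty .
\]
Then there are a subsequence, a weak martingale solution $(\Omega,\mathcal F,(\mathcal F_t),\Pp,W,\omega)$ with $(\omega,u)$ predictable, and copies $W^j$ of $W$ on $\Omega$ with the following property. Almost surely, $W_k^j\to W_k$ uniformly on $[0,T]$ for each $k$, and the solutions of \eqref{eq:scheme} driven by $W^j$ satisfy
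\begin{align}
\uo_j,\ \oo_j&\to\omega&&\text{in }\Ls^\infty([0,T];\Hs^{-\nu})\text{ for every }\nu>1,\label{eq:c1}\\
\uo_j,\ \oo_j&\to\omega&&\text{in }\Ls^2([0,T];\Hs^{-\beta})\text{ for every }\beta>\alpha,\label{eq:c2}\\
\uo_j,\ \oo_j&\rightharpoonup\omega&&\text{weakly in }\Ls^2([0,T];\Hs^{-\alpha}),\label{eq:c3}\\
\underline u_j,\ \overline u_j&\to u&&\text{in }\Ls^2([0,T];\Ls^2(\T^2;\R^2)).\label{eq:c4}
\end{align}
\end{theorem}

\begin{remark}[Comparison with \cite{CKP}]
The hypotheses of \cite[Theorem~6.2]{CKP} imply ours. The convergences asserted there are \eqref{eq:c2} with $\beta=5$, \eqref{eq:c3} and \eqref{eq:c4}. The copies $W^j$ are not displayed in that statement, but they drive the schemes in its proof \cite[Proposition~6.10]{CKP}, and we read the statement accordingly. A single driving family for all $j$ would yield a probabilistically strong solution, which is proved neither there nor here.
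\end{remark}

The proof occupies the next four subsections.

\subsection{Discrete interpolants}

We begin on any probability space carrying a Brownian family $W$. By Theorem~\ref{thm:energy},
\begin{equation}\label{eq:bound}
\sup_j\E[\En_j]<\infty,\qquad
\sup_{t\le T}\|v(t)\|_{-1}^2+\int_0^T\|v\|_{-\alpha}^2\dd t\le\En_j\quad\text{for }v\in\{\uo_j,\oo_j\}.
\end{equation}
Let $\mathcal B$ be the countable set of functions $\cos(p\cdot x)$ and $\sin(p\cdot x)$, $p\in\Z_0^2$. For $\varphi\in\mathcal B\cap\V_{N_j}$ define the continuous real process
\begin{equation}\label{eq:z}
z_j^\varphi(t)=\langle\omega_0,\varphi\rangle+\int_0^tf_j^\varphi\dd s+\int_0^tg_j^\varphi\cdot\mathrm{d}W,
\end{equation}
where
\[
f_j^\varphi=\langle\uo_j,\overline u_j\cdot\nabla\varphi\rangle+\frac{c_{K_j}}{2}\langle\oo_j,\Delta\varphi\rangle,
\qquad
g_{j,k}^\varphi=\mathbf 1_{\{k\in\I^{K_j}\}}\langle\uo_j,\sigma_k\cdot\nabla\varphi\rangle .
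\]
For the finitely many $j$ with $\varphi\notin\V_{N_j}$, put $z_j^\varphi=0$. Testing \eqref{eq:scheme} with $\varphi$ shows that
\begin{equation}\label{eq:nodes}
z_j^\varphi(t_n)=\langle\omega_j^n,\varphi\rangle\qquad\text{at every grid point.}
\end{equation}

\subsection{Tightness}

\begin{proposition}\label{prop:tight}
The random variables $Z_j=\bigl((z_j^\varphi)_{\varphi\in\mathcal B},W,\En_j\bigr)$ are tight in the Polish space $C([0,T])^{\mathcal B}\times C([0,T])^{\I}\times\R$.
\end{proposition}

\begin{proof}
In a countable product it is enough to treat each coordinate. This is immediate for $W_k$, and for $\En_j$ it follows from \eqref{eq:bound}. Since $z_j^\varphi(0)$ is bounded, it remains to show that the moduli of continuity of the two integrals in \eqref{eq:z} tend to zero in probability, uniformly in $j$.

By \eqref{eq:bilinear}, $|f_j^\varphi|\le C_\varphi(1+\|\uo_j\|_{-1/2}^2+\|\oo_j\|_{-1/2}^2)$. Splitting the frequencies at $|p|=\lambda$ gives
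\[
\|v\|_{-1/2}^2\le\lambda\|v\|_{-1}^2+\lambda^{2\alpha-1}\|v\|_{-\alpha}^2 .
\]
On a time interval of length $\delta\le1$, choose $\lambda=\delta^{-1/2}$ and use \eqref{eq:bound}. The integral of $|f_j^\varphi|$ over that interval is then at most $C_\varphi(1+\En_j)\,\delta^{1/2-\alpha}$.

By \eqref{eq:noise1}, $\|g_j^\varphi\|_{\ell^2}^2\le C_\varphi\En_j$. By the Dambis--Dubins--Schwarz theorem \cite[Section~3.4]{KaratzasShreve}, the stochastic integral equals $B_j(\int_0^t\|g_j^\varphi\|_{\ell^2}^2\dd s)$ for a standard Brownian motion $B_j$, possibly on a larger space. On $\{\En_j\le R\}$, its modulus of continuity at scale $\delta$ is thus at most that of $B_j$ on $[0,C_\varphi RT]$ at scale $C_\varphi R\delta$. The law of the latter does not depend on $j$. Since $\sup_j\Pp(\En_j>R)\to0$ as $R\to\infty$, the claim follows.
\end{proof}

\subsection{Skorokhod representation}

By the theorems of Prokhorov and Skorokhod \cite[Sections~5--6]{Billingsley}, a subsequence of $(Z_j)$ has copies, on a new complete probability space, that converge almost surely. We write them as
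\[
\bigl((z_j^\varphi)_\varphi,W^j,\En_j\bigr)\longrightarrow\bigl((z^\varphi)_\varphi,W,\En_\infty\bigr).
\]
The stochastic integral in \eqref{eq:z} is a finite sum. So, by Lemma~\ref{lem:step}, $Z_j$ is a Borel function of the Brownian paths, and its copy is almost surely the same function of $W^j$. From now on $\omega_j^n$ denotes the solution of \eqref{eq:scheme} driven by $W^j$. Then \eqref{eq:bound}--\eqref{eq:nodes} hold on the new space, with $W^j$ in place of $W$.

\smallskip\noindent\textbf{Convergence of the paths.}
Fix a sample point at which the convergence holds. Then $\En^*=\sup_j\En_j$ is finite. By \eqref{eq:nodes} and the uniform continuity of $z^\varphi$, both $\langle\uo_j,\varphi\rangle$ and $\langle\oo_j,\varphi\rangle$ converge to $z^\varphi$ uniformly on $[0,T]$. In other words, each Fourier coefficient of $\uo_j$ and $\oo_j$ converges uniformly to a common continuous limit. Let $\omega(t)$ be the mean-zero distribution with these limiting coefficients. By \eqref{eq:bound} and Fatou's lemma,
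\begin{equation}\label{eq:fatou}
\sup_{t\le T}\|\omega(t)\|_{-1}^2+\int_0^T\|\omega\|_{-\alpha}^2\dd t\le\En_\infty,
\qquad\E[\En_\infty]<\infty .
\end{equation}

For each $v\in\{\uo_j,\oo_j,\omega\}$, the frequencies $|p|>\lambda$ contribute at most $\lambda^{2-2\nu}\En^*$ to $\sup_t\|v\|_{-\nu}^2$, and at most $\lambda^{2\alpha-2\beta}\En^*$ to $\int_0^T\|v\|_{-\beta}^2\dd t$. The remaining frequencies are finite in number. This proves \eqref{eq:c1} and \eqref{eq:c2}, and shows that $\omega\in C([0,T];\Hs^{-\nu})$ for all $\nu>1$. The sequences are bounded in $\Ls^2([0,T];\Hs^{-\alpha})$, so \eqref{eq:c3} follows. The case $\beta=1$ of \eqref{eq:c2} is \eqref{eq:c4}. Together with \eqref{eq:fatou}, this also gives Definition~\ref{def:sol}(i).

\smallskip\noindent\textbf{The filtration.}
Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by $(\omega,W)$. Then $\omega$ is continuous and adapted, so $\omega$ and $u$ are predictable. For $s<t$, the increment $W^j(t)-W^j(s)$ is independent of $(\uo_j(r),W^j(r))_{r\le s}$, because $\uo_j(r)$ is a function of $W^j|_{[0,r]}$. Independence passes to almost sure limits. Hence $W(t)-W(s)$ is independent of $(\omega(r),W(r))_{r\le s}$ and, by continuity of $W$, of $\mathcal F_s$. As $W$ has the same law as $W^j$, it is a family of independent $(\mathcal F_t)$-Brownian motions.

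\subsection{Passage to the limit}

Fix $\varphi\in\mathcal B$ and $t\in[0,T]$, and omit the superscript $\varphi$. The left-hand side of \eqref{eq:z} converges almost surely to $\langle\omega(t),\varphi\rangle$. By \eqref{eq:bilinear}, \eqref{eq:c2} with $\beta=1/2$, and $c_{K_j}\to c_\infty$, we have $f_j\to f$ in $\Ls^1(0,T)$ almost surely.

For the stochastic term we use the standard approximation by step processes; compare \cite[Lemma~2.1]{DGT}. By \eqref{eq:noise1} and \eqref{eq:c1} with $\nu=1+\alpha$, almost surely $g\in C([0,T];\ell^2)$ and $g_j\to g$ uniformly in $\ell^2$. The cutoff $\I^{K_j}$ is harmless here, since $g([0,T])$ is compact in $\ell^2$.

For $l\in\N$ and an $\ell^2$-valued process $h$, define $\Pi_lh$ by keeping only the components in $\I^l$ and rounding the time down to a multiple of $T/l$. Almost surely,
\[
\lim_{j\to\infty}\int_0^t\Pi_lg_j\cdot\mathrm{d}W^j=\int_0^t\Pi_lg\cdot\mathrm{d}W,
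\]
because these integrals are finite sums. Also, almost surely,
\[
\lim_{j\to\infty}\int_0^T\|g_j-\Pi_lg_j\|_{\ell^2}^2\dd s=\int_0^T\|g-\Pi_lg\|_{\ell^2}^2\dd s\longrightarrow0\qquad\text{as }l\to\infty .
\]
Every It\^o integral satisfies, for $\varepsilon>0$,
\[
\Pp\Bigl(\Bigl|\int_0^th\cdot\mathrm{d}W\Bigr|>\varepsilon\Bigr)\le\varepsilon+\Pp\Bigl(\int_0^T\|h\|_{\ell^2}^2\dd s\ge\varepsilon^3\Bigr),
\]
as one sees by stopping when $\int\|h\|_{\ell^2}^2\dd s$ reaches $\varepsilon^3$ and using Chebyshev's inequality. Apply this to $g_j-\Pi_lg_j$ with $W^j$, and to $g-\Pi_lg$ with $W$. Letting $j\to\infty$ and then $l\to\infty$, we obtain $\int_0^tg_j\cdot\mathrm{d}W^j\to\int_0^tg\cdot\mathrm{d}W$ in probability.

This proves \eqref{eq:weak} for $\varphi\in\mathcal B$, and it is trivial for constant $\varphi$. The Fourier series of a smooth function converges in $C^3$. By linearity, \eqref{eq:bilinear}, \eqref{eq:noise1}, \eqref{eq:fatou} and the It\^o isometry, \eqref{eq:weak} therefore holds for every smooth $\varphi$. The proof of Theorem~\ref{thm:main} is complete.\qed

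\appendix
\section{Technical results}

\subsection{Noise estimates}

The next lemma is a periodic version of estimates of Coghi and Maurelli \cite[Section~5]{CoghiMaurelli}; see also \cite[Appendix~A]{CKP}.

\begin{lemma}\label{lem:noise}
Let $0<\alpha<1$. For $f\in\Hs^{-1-\alpha}$, $\varphi\in C^\infty(\T^2)$ and $\omega\in\V_N$,
\begin{align}
\sum_{k\in\I}\langle f,\sigma_k\cdot\nabla\varphi\rangle^2&\le C\|\varphi\|_{C^3}^2\|f\|_{-1-\alpha}^2,\label{eq:noise1}\\
\sum_{k\in\I}(\sigma_k\cdot\nabla\omega,\omega)^2&\le C\|\omega\|_{-1}^2\|\omega\|_{-\alpha}^2 .\label{eq:noise2}
\end{align}
\end{lemma}

\begin{proof}
For a real vector field $v$,
\[
\sum_{k\in\I}\langle\sigma_k,v\rangle^2=2\sum_{m\in\Z_0^2}q(m)\,|e_m\cdot\widehat v(m)|^2\le2\|v\|_{-1-\alpha}^2 .
\]
The choice $v=f\nabla\varphi$ gives \eqref{eq:noise1}. For \eqref{eq:noise2}, put $\psi=(-\Delta)^{-1}\omega$. Then $(\sigma_k\cdot\nabla\omega,\omega)=\langle\sigma_k,v\rangle$ with
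\[
v=-\omega\nabla\psi=\operatorname{div}\bigl(\nabla\psi\otimes\nabla\psi-\tfrac12|\nabla\psi|^2\,\mathrm{Id}\bigr).
\]
The Sobolev embeddings $\Ls^{2/(1+\alpha)}\subset\Hs^{-\alpha}$ (modulo constants) and $\Hs^{1-\alpha}\subset\Ls^{2/\alpha}$, together with H\"older's inequality, give
\[
\|v\|_{-1-\alpha}\le C\bigl\||\nabla\psi|^2\bigr\|_{\Ls^{2/(1+\alpha)}}
\le C\|\nabla\psi\|_{\Ls^2}\|\nabla\psi\|_{\Ls^{2/\alpha}}
\le C\|\omega\|_{-1}\|\omega\|_{-\alpha}.\qedhere
\]
\end{proof}

\subsection{A maximal inequality}

The following inequality is classical; see \cite{BurkholderGundy,Lenglart}.

\begin{lemma}\label{lem:max}
Let $d_0,\dots,d_{L-1}$ be square-integrable martingale differences, with $\E_n[d_n]=0$. Put $M_n=\sum_{l<n}d_l$ and $V=\sum_{n<L}\E_n[d_n^2]$. Then $\E[\max_{n\le L}|M_n|]\le3\,\E[V^{1/2}]$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and stop $M$ at the first $n$ with $\sum_{l\le n}\E_l[d_l^2]>\lambda^2$. The stopped martingale equals $M$ on $\{V\le\lambda^2\}$, and its second moment is at most $\E[V\wedge\lambda^2]$. By Doob's weak-type inequality,
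\[
\Pp\Bigl(\max_{n\le L}|M_n|>\lambda\Bigr)\le\Pp(V>\lambda^2)+\lambda^{-2}\,\E[V\wedge\lambda^2].
\]
Integrate over $\lambda\in(0,\infty)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BagnaraGaleati}
M.~Bagnara and L.~Galeati,
Refined uniqueness results for 2D Euler and gSQG with rough Kraichnan noise,
arXiv:2601.05982 (2026).

\bibitem{Billingsley}
P.~Billingsley,
\emph{Convergence of Probability Measures}, 2nd ed., Wiley, New York, 1999.

\bibitem{BurkholderGundy}
D.~L. Burkholder and R.~F. Gundy,
Extrapolation and interpolation of quasi-linear operators on martingales,
\emph{Acta Math.} \textbf{124} (1970), 249--304.

\bibitem{CKP}
A.~Chaudhary, U.~Koley and A.~Prohl,
Convergence of a fully discrete approximation for the stochastic 2D Euler equations with Kraichnan transport noise,
arXiv:2609.31369 (2026).

\bibitem{CoghiMaurelli}
M.~Coghi and M.~Maurelli,
Existence and uniqueness by Kraichnan noise for 2D Euler equations with unbounded vorticity,
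\emph{Nonlinearity} \textbf{39} (2026), 055003.

\bibitem{DGT}
A.~Debussche, N.~Glatt-Holtz and R.~Temam,
Local martingale and pathwise solutions for an abstract fluids model,
\emph{Physica D} \textbf{240} (2011), 1123--1144.

\bibitem{Delort}
J.-M.~Delort,
Existence de nappes de tourbillon en dimension deux,
\emph{J. Amer. Math. Soc.} \textbf{4} (1991), 553--586.

\bibitem{DiPernaMajda}
R.~J. DiPerna and A.~J. Majda,
Concentrations in regularizations for 2D incompressible flow,
\emph{Comm. Pure Appl. Math.} \textbf{40} (1987), 301--345.

\bibitem{GGM}
L.~Galeati, F.~Grotto and M.~Maurelli,
Anomalous regularization in Kraichnan's passive scalar model,
\emph{Probab. Theory Related Fields} (2026); arXiv:2407.16668.

\bibitem{KaratzasShreve}
I.~Karatzas and S.~E. Shreve,
\emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, New York, 1991.

\bibitem{Kraichnan}
R.~H. Kraichnan,
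Small-scale structure of a scalar field convected by turbulence,
\emph{Phys. Fluids} \textbf{11} (1968), 945--953.

\bibitem{LanthalerMishra}
S.~Lanthaler and S.~Mishra,
On the convergence of the spectral viscosity method for the two-dimensional incompressible Euler equations with rough initial data,
\emph{Found. Comput. Math.} \textbf{20} (2020), 1309--1362.

\bibitem{Lenglart}
E.~Lenglart,
Relation de domination entre deux processus,
\emph{Ann. Inst. H. Poincar\'e Sect. B} \textbf{13} (1977), 171--179.

\bibitem{LuoTang}
D.~Luo and B.~Tang,
Anomalous regularity and scaling limit by rough transport noise for stochastic 2D fluid models on the torus,
arXiv:2611.12003 (2026).

\bibitem{Rowan}
K.~Rowan,
The Obukhov--Corrsin spectrum of passive scalar turbulence through anomalous regularization,
arXiv:2512.02853 (2025).

\bibitem{Yudovich}
V.~I. Yudovich,
Non-stationary flow of an ideal incompressible fluid,
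\emph{Zh. Vychisl. Mat. Mat. Fiz.} \textbf{3} (1963), 1032--1066.

\end{thebibliography}
\end{document}
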